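\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\PO}{\mathscr P_O}
\newcommand{\A}{\mathscr A}
\newcommand{\Lpq}{\tilde L_p^q}
\newcommand{\hW}{\hat{\mathbb W}_1}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Killed SDEs with Distribution Dependent Noise on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Killed SDEs with distribution dependent noise are known to be well-posed on $C^2$ domains. For non-degenerate H\"older continuous noise and singular drift, we remove every condition on the domain. We prove:

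1) well-posedness on an arbitrary open set, with a H\"older estimate in the initial distribution whose constants do not depend on the set;

2) that changing the diffusion matrix by $\ve$ changes the law of a killed diffusion by $O(\ve\log\frac1\ve)$ in total variation, uniformly over all open sets, and that this rate is sharp;

3) that uniqueness can fail if the Lipschitz constant of the noise in the distribution variable, instead of being bounded, lies in $L^p$ for every $p<\infty$.

Drifts of linear growth are allowed if the initial distribution has a logarithmic moment.
\end{abstract}

\noindent AMS subject Classification: 60H10, 60J60, 35K20.\\
Keywords: Killed distribution dependent SDE, nonlinear Dirichlet problem, irregular domain, heat kernel, well-posedness.

\section{Introduction}

Killed distribution dependent SDEs model large systems of interacting diffusions in which a particle is removed when it leaves a given region. Their well-posedness was studied systematically by Wang \cite{W}, who needed a smooth boundary whenever the noise depends on the distribution. The purpose of this paper is to treat such noise with no assumption on the boundary.

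Let $d\ge2$ and $T>0$. Let $O\ne\R^d$ be a non-empty open subset of $\R^d$, and let $\PO$ be the set of sub-probability measures on $O$ with the weak topology. Given measurable maps
$$b:[0,T]\times O\times\PO\to\R^d,\qquad \sigma:[0,T]\times\R^d\times\PO\to\R^d\otimes\R^m,$$
we consider on $\bar O$ the equation
\begin{equation}\label{E}
\dd X_t=\one_{\{t<\tau\}}\big\{b_t(X_t,\mathscr L^O_{X_t})\dd t+\sigma_t(X_t,\mathscr L^O_{X_t})\dd W_t\big\},\quad t\in[0,T].
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, $\tau$ is the first time at which $X_t\notin O$, and $\mathscr L^O_\xi:=\PP(\xi\in O\cap\cdot)$ is the $O$-distribution of $\xi$. Put $a:=\sigma\sigma^*$. Equation \eqref{E} is the probabilistic form of the nonlinear Fokker--Planck equation for $\frac12\tr(a\nabla^2)+b\cdot\nabla$ with Dirichlet boundary condition, see \cite[Remark 1.1]{W}.

\begin{defn}
A solution of \eqref{E} is a continuous adapted process for which the integrals in \eqref{E} are a.s.\ defined and the equation holds. For a weak solution, the filtered probability space and $W$ are part of the solution. Let $\hat{\mathscr P}\subset\PO$. We call \eqref{E} \emph{weakly well-posed} in $\hat{\mathscr P}$ if every initial law whose restriction to $O$ lies in $\hat{\mathscr P}$ admits a weak solution, unique in law. We call it \emph{strongly well-posed} in $\hat{\mathscr P}$ if, on any given space, every $\mathscr F_0$-measurable $X_0$ with $\mathscr L^O_{X_0}\in\hat{\mathscr P}$ admits exactly one solution.
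\end{defn}

Let $BL$ be the set of $1$-Lipschitz functions $\phi:\R^d\to[-1,1]$. For $\mu,\nu\in\PO$ put
$$\|\mu-\nu\|_{var}:=\sup_{|\phi|\le1}|\mu(\phi)-\nu(\phi)|,\qquad \|\mu-\nu\|_{BL}:=\sup_{\phi\in BL}|\mu(\phi)-\nu(\phi)|.$$
As in \cite{W,WZ}, let $\hW(\mu,\nu)$ be the infimum of $\int_{\bar O\times\bar O}(1\wedge|x-y|)\dd\pi$ over probability measures $\pi$ on $\bar O\times\bar O$ whose marginals agree on $O$ with $\mu$ and $\nu$. Placing the missing mass of both measures at one boundary point and using Kantorovich duality, we get
\begin{equation}\label{dist}
\hW(\mu,\nu)\le\|\mu-\nu\|_{BL}\le\|\mu-\nu\|_{var}.
\end{equation}

If $\sigma$ does not depend on the distribution, Girsanov's theorem compares two solutions on path space, and the shape of $O$ plays no role. This is the method of \cite[Section 4]{W}; see also Campi and Fischer \cite{CF}, Jettkant \cite{J}, and Wang and Zhao \cite{WZ}. On the half-line, Hambly and Ledger \cite{HL} treat coefficients that depend on the lost mass.

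If $\sigma$ depends on the distribution, the path laws to be compared are typically mutually singular. The closest results known to us are those of \cite[Sections 2 and 3]{W}. They concern coefficients that are Lipschitz in $\hW$ or in its untruncated version. They require the distance to $\partial O$ to be $C^2$ in a strip of fixed width, with a uniform upper bound on the generator applied to it. Their proof, a coupling by projection, uses that the chance of escaping from near the boundary is linear in the distance to it. This already fails at a re-entrant corner.

In Section 2 we prove well-posedness for every $O$, with noise that is Lipschitz in $\|\cdot\|_{BL}$ and drift that may be Lipschitz only in $\|\cdot\|_{var}$. The proof has three steps:
\begin{enumerate}
\item a comparison of heat kernels on $\R^d$, in which the logarithmic loss multiplies the kernel itself and not a wider Gaussian;
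\item a bound on Gaussian potentials of the killing measure, uniform in $O$, which transfers this comparison to killed diffusions;
\item an Osgood type argument in which the killed mass serves as the clock.
\end{enumerate}
Section 3 shows that the logarithm cannot be avoided, and that the boundary condition of \cite[Theorem 3.1]{W} cannot be dropped unless the assumption on the noise is strengthened.

\section{Singular case on an arbitrary domain}

\subsection{Main result}

We use the localized norms of \cite{XXZZ},
$$\|\psi\|_{\Lpq}:=\sup_{z\in\R^d}\Big(\int\|\psi(t,\cdot)\|_{L^p(B(z,1))}^q\dd t\Big)^{1/q},$$
where $B(z,r)$ is the closed ball and the integral is over the time interval under consideration.

\begin{enumerate}
\item[{\bf(A)}] There are constants $K\ge1$, $\alpha\in(0,1)$, $p,q\in(2,\infty)$ with $\frac dp+\frac2q<1$, a measurable function $f\ge0$ and a measurable vector field $b^{(1)}$ on $[0,T]\times\R^d$, such that the following hold for all $t\in[0,T]$ and $\mu,\nu\in\PO$.
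\item[$(A_1)$] For $x,y\in\R^d$, we have $K^{-1}I\le a_t(x,\mu)\le KI$ and
$$\|a_t(x,\mu)-a_t(y,\nu)\|\le K\big\{|x-y|^\alpha+\|\mu-\nu\|_{BL}\big\}.$$
\item[$(A_2)$] For $x\in O$, we have $|b_t(x,\mu)-b_t^{(1)}(x)|\le f(t,x)$ and
$$|b_t(x,\mu)-b_t(x,\nu)|\le K\|\mu-\nu\|_{var}+f(t,x)\|\mu-\nu\|_{BL}.$$
\item[$(A_3)$] $b_t^{(1)}\in C^2$ with $|b^{(1)}_t(0)|+\|\nabla b_t^{(1)}\|_\infty+\|\nabla^2b_t^{(1)}\|_\infty\le K$. If $\theta_{s,t}$ is the flow of $b^{(1)}$ from time $s$ to time $t$, then $(t,x)\mapsto f(t,\theta_{0,t}(x))$ has $\Lpq$-norm at most $K$.
\end{enumerate}
Define
$$\ell(x):=\log\Big(\e+\sup_{t\le T}|b_t^{(1)}(x)|\Big),\qquad \PO^\ell:=\{\gamma\in\PO:\gamma(\ell)<\infty\}.$$
In the basic case $b^{(1)}=0$, condition $(A_3)$ says that $\|f\|_{\Lpq}\le K$, and we have $\ell=1$ and $\PO^\ell=\PO$.

\begin{thm}\label{T}
Assume {\bf(A)}. For any open set $O$ as above, the following assertions hold.
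\begin{enumerate}
\item[$(1)$] Equation \eqref{E} has a weak solution for every initial law on $\bar O$, and it is weakly well-posed in $\PO^\ell$.
\item[$(2)$] For every $K_0\ge1$ there are $c,\kappa>0$, depending only on $K_0,d,T,K,\alpha,p,q$ and not on $O$, such that the $O$-distributions $\mu_t,\nu_t$ of any two weak solutions with $\mu_0(\ell)\le K_0$ satisfy
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\|\mu_t-\nu_t\|_{var}\le c\,\|\mu_0-\nu_0\|_{var}^\kappa.
\end{equation}
\item[$(3)$] Suppose also that for each $\mu\in C([0,T];\PO)$ the map $\sigma_t(\cdot,\mu_t)$ is weakly differentiable, with $\|\nabla\sigma_t(x,\mu_t)\|\le\sum_{i=1}^lf_i(t,x)$ for some $f_i\in\tilde L_{p_i}^{q_i}$, $p_i,q_i>2$, $\frac d{p_i}+\frac2{q_i}<1$. Then \eqref{E} is strongly well-posed in $\PO^\ell$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} (1) Consider assumption {\bf(C)} of \cite[Theorem 3.1]{W}. Suppose that the local $L^{p_i}$-norms of its majorants are bounded in time, and that the Lipschitz factor of $\sigma$ in the distribution is bounded. Then {\bf(A)} holds, by \eqref{dist}, Morrey's inequality and mollification of the Lipschitz part of the drift. So the boundary condition of that theorem is not needed for well-posedness. This covers all initial laws if the Lipschitz part of the drift is bounded on $O$, and all laws with a logarithmic moment otherwise. By Theorem \ref{TC}, the boundedness of the factor cannot be omitted.

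(2) Theorem \ref{T} goes beyond \cite{W} even on a ball. The noise may depend on the surviving mass $\mu(O)$, which is not $\hW$-continuous because $\hW(\delta_x,0)\le\operatorname{dist}(x,\partial O)$. Also, distribution dependent noise may be combined with a drift that is Lipschitz only in total variation.

(3) We do not treat the degenerate noise, the untruncated Wasserstein distance or the Lyapunov type drifts considered in other parts of \cite{W}. The Lipschitz estimate in $\hW$ proved there for smooth domains is replaced here by \eqref{stab}.

\medskip

Decreasing $\alpha$ and enlarging $K$, we assume $\alpha<1-\frac dp-\frac2q$. The letter $c$ denotes positive constants that depend only on $d,K,\alpha,p,q$ and on the indicated parameters.

\subsection{Perturbation of diffusions on $\R^d$}

Let $\A$ be the class of measurable pairs $(a,b)$ on $[0,T]\times\R^d$ such that
$$K^{-1}I\le a\le KI,\qquad\|a_t(x)-a_t(y)\|\le K|x-y|^\alpha,\qquad|b-b^{(1)}|\le f.$$
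On $[-T,0)$ we set $a=I$, $b=b^{(1)}=0$ and $f=0$. Write
$$g_h^\lambda(\xi):=\frac{\e^{-|\xi|^2/(2\lambda h)}}{(2\pi\lambda h)^{d/2}},\qquad g^\lambda_{s,t}(x,y):=g^\lambda_{t-s}(y-\theta_{s,t}(x)),\qquad\omega(\ve):=\ve\log(\e+\ve^{-1}),$$
with $\omega(0):=0$. The function $\omega$ is increasing and $\omega(\ve)\ge\ve$. Kernels and the corresponding integral operators are denoted by the same letter.

We use two known results. In both, $a$ is bounded, uniformly elliptic and $\alpha$-H\"older in $x$ uniformly in $t$, the time interval has length at most one, and the constants depend only on the bounds on the coefficients.

(I) \cite[Theorem 2.3]{CHXZ}. The operator $\frac12\tr(a_t\nabla^2)$ has a continuous transition density $Z_{s,t}(x,y)$, which solves the backward equation in $(s,x)$. For bounded uniformly continuous $\varphi$, $Z_{s,t}\varphi\to\varphi$ uniformly as $t-s\to0$. With $\beta:=\alpha/2$, $h:=t-s$ and some $\lambda\ge1$,
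\begin{gather}
Z_{s,t}(x,y)\ge c^{-1}g_h^{1/\lambda}(y-x),\qquad|\nabla_x^jZ_{s,t}(x,y)|\le ch^{-j/2}g_h^\lambda(y-x),\quad j=0,1,2,\label{Z1}\\
|Z_{s,t}(x,y)-Z_{s,t}(x,z)|\le ch^{-\beta/2}|y-z|^\beta\big\{g_h^\lambda(y-x)+g_h^\lambda(z-x)\big\}.\label{Z2}
\end{gather}
The corresponding martingale problem is well-posed by \cite{SV}.

(II) \cite[Theorem 3.1]{XXZZ}, combined with the Sobolev embedding and multiplication by $\e^{T-t}$. If $\|b\|_{\Lpq}<\infty$, the equation $\partial_tu+\frac12\tr(a\nabla^2u)+b\cdot\nabla u+b=0$, $u_T=0$, has a solution with
\begin{equation}\label{PDE}
\|\partial_tu\|_{\Lpq}+\|\nabla^2u\|_{\Lpq}+\sup_t\|u_t\|_{C_b^{1+\alpha}}\le c.
\end{equation}

We also use the following consequence of H\"older's inequality on unit cubes, valid for any $p,q>1$. If $z_r$ stays in a ball of radius one, $0<h(r)\le1$ and $w\ge0$, then
\begin{equation}\label{Hol}
\int w(r)\int g^\lambda_{h(r)}(z-z_r)|\psi(r,z)|\dd z\dd r\le c_\lambda\|\psi\|_{\Lpq}\|wh^{-d/(2p)}\|_{L^{q/(q-1)}}.
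\end{equation}

The first lemma is a routine application of Zvonkin's transform \cite{Z}. We give the proof because the transform is needed again.

\begin{lem}\label{L1}
There are $T_0\in(0,\frac12]$ and $\lambda_0\ge1$ such that the following holds for $T\le T_0$ and $(a,b)\in\A$. The martingale problem for $\frac12\tr(a\nabla^2)+b\cdot\nabla$ on $[-T,T]$ is well-posed. Its solutions $\PP_{s,x}$ are strong Markov and have a transition density $\Gamma$ with
\begin{equation}\label{G}
c^{-1}g_{s,t}^{1/\lambda_0}\le\Gamma_{s,t}\le c\,g_{s,t}^{\lambda_0}.
\end{equation}
For fixed $s<t$, the functions $\Gamma_{s,t}(x,\cdot)$, with $x\in\R^d$ and $(a,b)\in\A$, are equicontinuous. Moreover, for all $k>0$,
\begin{equation}\label{M}
\begin{gathered}
\E_{s,x}\e^{k\int_s^Tf(r,X_r)^2\dd r}\le c_k,\qquad\E_{s,x}\sup_{r\in[s,t]}|X_r-x|\le c\,\e^{\ell(x)}\sqrt{t-s},\\
\E_{s,x}\sup_{r\in[s,T]}\ell(X_r)\le c\,\ell(x).
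\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\Psi_t:=\theta_{0,t}^{-1}$. Both $\Psi_t$ and its inverse have bounded first and second derivatives. By It\^o's formula, $X$ is a solution if and only if $\bar X_t:=\Psi_t(X_t)$ is a solution for
$$\bar a:=\{(\nabla\Psi)a(\nabla\Psi)^*\}\circ\Psi^{-1},\qquad\bar b:=\big\{(\nabla\Psi)(b-b^{(1)})+\tfrac12\tr(a\nabla^2\Psi)\big\}\circ\Psi^{-1}.$$
Here $\bar a$ is as in (I) and $\|\bar b\|_{\Lpq}\le c$. Let $\bar Z$ be the kernel of $\bar a$. By \eqref{Hol} for $(p/2,q/2)$ and Khasminskii's lemma, $\int|\bar b|^2$ has all exponential moments along the driftless diffusion. So a solution exists by Girsanov's theorem.

Now let $\bar X$ be any solution, and let $\zeta\le T$ be a stopping time up to which $\int|\bar b_r(\bar X_r)|\dd r$ is bounded. For $0\le\psi\in C_c^\infty$, the function $w_r:=\int_r^T\bar Z_{r,r'}\psi_{r'}\dd r'$ satisfies $|w|+|\nabla w|\le cT^\iota\|\psi\|_{\Lpq}$, where $\iota:=\frac12-\frac d{2p}-\frac1q>0$. It\^o's formula gives
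$$\E\int_s^\zeta\psi(r,\bar X_r)\dd r\le cT^\iota\|\psi\|_{\Lpq}\Big(1+\E\int_s^\zeta|\bar b_r(\bar X_r)|\dd r\Big).$$
This extends to measurable $\psi\ge0$. For small $T$, the choice $\psi=|\bar b|$ bounds the last factor. We obtain Krylov's estimate $\E\int_s^T\psi(r,\bar X_r)\dd r\le c\|\psi\|_{\Lpq}$. Hence It\^o's formula holds along $\bar X$ for functions satisfying \eqref{PDE}.

(b) Let $u$ be given by (II) for $(\bar a,\bar b)$. Averaging over balls of radius $\sqrt{t-s}$ and using \eqref{PDE}, we get $\|u_t-u_s\|_\infty\le c\sqrt{t-s}$. Thus $\|u\|_\infty\le c\sqrt T$, and by interpolation $\|\nabla u\|_\infty\le\frac12$ if $T_0$ is small. The maps
$$\Theta_t:=(\mathrm{id}+u_t)\circ\Psi_t$$
are uniformly bi-Lipschitz with $\alpha$-H\"older gradients, and
\begin{equation}\label{Th}
|\Theta_t(\theta_{s,t}(x))-\Theta_s(x)|\le c\sqrt{t-s},\qquad\|(\nabla^2\Theta)\circ\Theta^{-1}\|_{\Lpq}\le c.
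\end{equation}
The process $\Theta_t(X_t)$ has no drift, and its diffusion matrix is as in (I). This proves uniqueness and the strong Markov property. If $Z$ is its kernel, then
$$\Gamma_{s,t}(x,y)=Z_{s,t}(\Theta_s(x),\Theta_t(y))\,|\det\nabla\Theta_t(y)|.$$
So \eqref{G} and the equicontinuity follow from \eqref{Z1}, \eqref{Z2} and \eqref{Th}.

(c) By \eqref{G}, $(A_3)$ and \eqref{Hol}, we have $\E_{s,x}\int_s^tf(r,X_r)^2\dd r\le c(t-s)^{2\iota}$. Khasminskii's lemma gives the first bound in \eqref{M}. The second follows from Gronwall's and Doob's inequalities. The third follows from the second, from $\e^{\ell(y)}\le\e^{\ell(x)}+K|x-y|$ and from Jensen's inequality.
\end{proof}

Until the last step of the proof of Theorem \ref{T} we assume $T\le T_0$.

The stability of heat kernels under perturbation of the coefficients was studied by Konakov, Kozhina and Menozzi \cite{KKM}, who bound the error by a Gaussian. We need the following finer form.

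\begin{lem}\label{L2}
Let $Z,Z'$ be the kernels in {\rm(I)} for $a,a'$, with $\|a-a'\|_\infty\le\ve$. Then
$$|Z_{s,t}(x,y)-Z'_{s,t}(x,y)|\le c\,\omega(\ve)Z_{s,t}(x,y)+c\,\ve\,g^{2\lambda}_{t-s}(y-x).$$
\end{lem}

\begin{proof}
By \eqref{Z1} we may assume $0<\ve\le\frac12$.

(a) Let $I(r,y):=\int Z_{r,t}(z,y)\dd z$. Since $\int\nabla_z^2Z_{r,t}(z,y)\dd z=0$, the backward equation gives
$$|\partial_rI(r,y)|=\frac12\Big|\int\tr\big\{(a_r(z)-a_r(y))\nabla_z^2Z_{r,t}(z,y)\big\}\dd z\Big|\le c(t-r)^{\alpha/2-1}.$$
So the continuous functions $I(r,\cdot)$ converge uniformly as $r\uparrow t$. The limit is $1$, because $\int I(r,y)\varphi(y)\dd y=\int Z_{r,t}\varphi\,\dd z\to\int\varphi\,\dd z$ for $\varphi\in C_c$. Therefore
\begin{equation}\label{mass}
|I(r,y)-1|\le c(t-r)^{\alpha/2},
\end{equation}
and the same holds for $Z'$.

(b) Fix $s,t,x,y$ and put $G:=g_{t-s}^{2\lambda}(y-x)$. For $v\in(0,1)$ and $r:=t-v(t-s)$, let
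$$F(v):=\int Z_{s,r}(x,z)Z'_{r,t}(z,y)\dd z,\qquad J(v):=\int Z_{s,r}(x,z)g^\lambda_{t-r}(y-z)\dd z.$$
Let $v\le\frac12$ and $|k(z)|\le cg^\lambda_{t-r}(y-z)$. By \eqref{Z2} and $|\xi|^\beta g_h^\lambda(\xi)\le ch^{\beta/2}g_h^{2\lambda}(\xi)$,
$$\Big|\int Z_{s,r}(x,z)k(z)\dd z-Z_{s,r}(x,y)\int k(z)\dd z\Big|\le cv^{\beta/2}G.$$
Taking $k=Z_{r,t}(\cdot,y)$ and using \eqref{mass}, we get $|Z_{s,t}(x,y)-Z_{s,r}(x,y)|\le cv^{\beta/2}G$. Taking next $k=Z'_{r,t}(\cdot,y)$ and $k=g^\lambda_{t-r}(y-\cdot)$, we get
\begin{equation}\label{FJ}
|F(v)-Z_{s,t}(x,y)|+|J(v)-Z_{s,t}(x,y)|\le cv^{\beta/2}G.
\end{equation}
By \eqref{Z1}, this also holds for $v\in(\frac12,1)$.

(c) Apply It\^o's formula to $Z'_{\cdot,t}(\cdot,y)$ on $[s,r]$, along the diffusion with kernel $Z$. By \eqref{Z1} and \eqref{FJ},
$$|F(v)-Z'_{s,t}(x,y)|\le c\ve\int_v^1\frac{J(v')}{v'}\dd v'\le c\ve\log(1/v)Z_{s,t}(x,y)+c\ve G.$$
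Take $v=\ve^{2/\beta}$ and use \eqref{FJ} once more.
\end{proof}

\begin{lem}\label{L3}
There is $\lambda_1>0$ with the following property. Let $(a^1,b),(a^2,b)\in\A$ with $\|a^1-a^2\|_\infty\le\ve$, and let $\eta\in(0,1]$. Then for $s<t$, all $x$ and a.e.\ $y$,
\begin{equation}\label{K1}
|\Gamma^1_{s,t}(x,y)-\Gamma^2_{s,t}(x,y)|\le c_\eta\,\omega(\ve)\Gamma^2_{s,t}(x,y)+\eta\ve\,g^{\lambda_1}_{s,t}(x,y).
\end{equation}
Moreover,
\begin{equation}\label{K2}
\|\Gamma^1_{s,t}\phi-\Gamma^2_{s,t}\phi\|_\infty\le c\ve\sqrt{t-s},\quad\phi\in BL.
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta$ be the transform for $(a^2,b)$, and put $Y^i_t:=\Theta_t(X_t^i)$. The diffusion matrices $\hat a^i$ of $Y^i$ are as in (I), with $\|\hat a^1-\hat a^2\|_\infty\le c\ve$. Let $Z^i$ be their driftless kernels. The process $Y^2$ has no drift. By \eqref{Th}, the drift of $Y^1$ satisfies
$$\hat b=\tfrac12\tr\{(a^1-a^2)\nabla^2\Theta\}\circ\Theta^{-1},\qquad\|\hat b\|_{\Lpq}\le c\ve.$$
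By \eqref{G} and \eqref{Th}, the density $\hat\Gamma$ of $Y^1$ is at most $cg^\lambda_{t-s}(y-x)$, after enlarging $\lambda$. It\^o's formula gives
$$\hat\Gamma_{s,t}\varphi-Z^1_{s,t}\varphi=\int_s^t\hat\Gamma_{s,r}(\hat b_r\cdot\nabla Z^1_{r,t}\varphi)\dd r,\quad\varphi\in C_c^\infty.$$
With $h(r):=\frac{(r-s)(t-r)}{t-s}$ and $z_r:=x+\frac{r-s}{t-s}(y-x)$, we have
$$g^\lambda_{r-s}(z-x)g^\lambda_{t-r}(y-z)=g^\lambda_{t-s}(y-x)g^\lambda_{h(r)}(z-z_r).$$
Split $[s,t]$ into at most $1+|x-y|$ intervals on which $z_r$ moves by at most one. On each of them apply \eqref{Hol} with $w(r)=(t-r)^{-1/2}$. This gives, for a.e.\ $y$,
$$|\hat\Gamma_{s,t}-Z^1_{s,t}|(x,y)\le c\ve(1+|x-y|)g^\lambda_{t-s}(y-x)\le c\ve g_{t-s}^{2\lambda}(y-x).$$
We add Lemma \ref{L2} for $Z^2,Z^1$ and return to the original variables. For some $\lambda'$,
$$|\Gamma^1_{s,t}-\Gamma^2_{s,t}|\le c\,\omega(\ve)\Gamma^2_{s,t}+c\ve g^{\lambda'}_{s,t}.$$
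If $|y-\theta_{s,t}(x)|\ge R_\eta\sqrt{t-s}$ with $R_\eta$ large, then $cg^{\lambda'}_{s,t}\le\eta g^{2\lambda'}_{s,t}$. Otherwise $g^{\lambda'}_{s,t}\le c_\eta\Gamma^2_{s,t}$ by \eqref{G}. This proves \eqref{K1} with $\lambda_1=2\lambda'$.

For $\phi\in BL$, put $w_r:=Z^2_{r,t}(\phi\circ\Theta_t^{-1})$. Since $Z^2_{r,t}1=1$, \eqref{Z1} gives $|\nabla w_r|\le c$ and $|\nabla^2w_r|\le c(t-r)^{-1/2}$. By It\^o's formula for $w_r(Y_r^1)$ and \eqref{Hol},
$$|\Gamma^1_{s,t}\phi-\Gamma^2_{s,t}\phi|\le c\ve\sqrt{t-s}+c\,\E\int_s^t|\hat b_r(Y_r^1)|\dd r\le c\ve\sqrt{t-s}.\qedhere$$
\end{proof}

\subsection{Perturbation of killed diffusions}

We first kill at a bounded rate $V$, and prove estimates that do not depend on $V$. The $\Gamma$-potential of the killing measure is a probability, so it is at most one. The next lemma bounds its potential for every wider Gaussian. Here it matters that $V$ does not depend on time. Summing the decay of a solution over scales is the idea behind Maz'ya's estimates in the Wiener criterion \cite{Ma}. We obtain the decay at each scale from the classical second moment method.

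\begin{lem}\label{L4}
Let $(a,b)\in\A$ and $t\in(0,T]$, and let $V:\R^d\to[0,\infty)$ be bounded and measurable. For $r\in[-T,t]$ put
$$v(r,y):=\E_{r,y}\e^{-\int_r^tV(X_{r'})\dd r'},\qquad\pi(\dd r,\dd y):=V(y)v(r,y)\dd r\dd y.$$
For each $\lambda>0$ there is $c_\lambda$, independent of $V$, such that
$$\int_s^t\!\!\int g^\lambda_{s,r}(x,y)\pi(\dd r,\dd y)\le c_\lambda\,\ell(x),\quad0\le s<t,\ x\in\R^d.$$
\end{lem}

\begin{proof}
By the strong Markov property, for any stopping time $\zeta\in[r,t]$,
\begin{gather}
v(r,z)=\E_{r,z}\big[\e^{-\int_r^\zeta V(X_{r'})\dd r'}v(\zeta,X_\zeta)\big],\label{v1}\\
\E_{r,z}\int_r^\zeta V(X_{r'})v(r',X_{r'})\dd r'=\E_{r,z}v(\zeta,X_\zeta)-v(r,z).\label{v2}
\end{gather}

(a) One time scale. Let $s'\ge-T$ and $r-s'\in[h,2h]$. By \eqref{G}, $\Gamma_{s',r}(z,y)\ge c^{-1}h^{-d/2}$ whenever $|z-\theta_{s',r}^{-1}(y)|\le\sqrt h$. Hence, for $\lambda'$ large in terms of $\lambda$,
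$$g^\lambda_{s',r}(x,y)\le c_\lambda\int g_h^{\lambda'}(z-x)\Gamma_{s',r}(z,y)\dd z.$$
By \eqref{v2} with $\zeta=t$, we have $\int_{s'}^t\int\Gamma_{s',r}(z,y)\pi(\dd r,\dd y)\le1$ for every $z$. So
\begin{equation}\label{one}
\int_{[s'+h,\,s'+2h]\cap[-T,t]}\int g^\lambda_{s',r}(x,y)\pi(\dd r,\dd y)\le c_\lambda.
\end{equation}

(b) Decay at small scales. Fix $(s,x)$ and let $R:=\min\{\sqrt{t-s},\e^{-\ell(x)}\}$. Then
\begin{equation}\label{loc}
|\theta_{r,r'}(z)-z|\le c\sqrt{r'-r},\quad z\in B(x,R),\ 0<r'-r\le2R^2.
\end{equation}
So in this range \eqref{G} holds with Gaussians centred at $z$, after a change of constants. For $\rho\le R$ let
$$Q(\rho):=[s-\rho^2,s+\rho^2]\times B(x,\rho),\qquad M(\rho):=\sup_{Q(\rho)}v\in(0,1].$$
We claim that, for some constant $A\ge4$,
\begin{equation}\label{decay}
\rho^{-d}\pi(Q(\rho))\le c\,\{M(A\rho)-M(\rho)\},\quad A\rho\le R.
\end{equation}

Let $\zeta_0$ be the hitting time of $\partial B(x,A\rho)$, and let $\Gamma^0$ be the density of the process killed at $\zeta_0$. Take $y,z\in B(x,\rho)$ and $|y-z|^2\le r'-r\le8\rho^2$. Since $g^\lambda_h(\xi)\le c_\lambda|\xi|^{-d}$, for $A$ large we have
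\begin{equation}\label{low}
\begin{split}
\Gamma^0_{r,r'}(z,y)&=\Gamma_{r,r'}(z,y)-\E_{r,z}\big[\one_{\{\zeta_0<r'\}}\Gamma_{\zeta_0,r'}(X_{\zeta_0},y)\big]\\
&\ge c^{-1}(r'-r)^{-d/2}-c\{(A-1)\rho\}^{-d}\ge(2c)^{-1}(r'-r)^{-d/2}.
\end{split}
\end{equation}
For $0<|\xi|\le2\rho$ put $k(\xi):=\int_{|\xi|^2}^{8\rho^2}h^{-d/2}\dd h$. Integrating only over $[|\xi|^2,2|\xi|^2]$ shows that $k(\xi)\ge c^{-1}|\xi|^{2-d}$. It follows that
\begin{equation}\label{k}
k(\xi)\ge c^{-1}\rho^{2-d},\qquad\int_0^{8\rho^2}g_h^\lambda(\xi)\dd h\le c_\lambda k(\xi).
\end{equation}

Write $M:=M(A\rho)$, and define the time independent potential
$$\bar V(y):=\frac{\one_{B(x,\rho)}(y)}{2\rho^2M}\int_{s-\rho^2}^{s+\rho^2}V(y)v(r,y)\dd r\le V(y).$$
Let $z\in B(x,\rho)$ and $r\in[s-9\rho^2,s+\rho^2]$. By \eqref{v2} with $\zeta=\zeta_0\wedge(s+\rho^2)$ and by \eqref{low},
$$\int_{Q(\rho)}\one_{\{|y-z|^2\le r'-r\le8\rho^2\}}(r'-r)^{-d/2}\pi(\dd r',\dd y)\le cM.$$
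Integrating in $r$ and dividing by $2\rho^2M$, we obtain
\begin{equation}\label{kato}
\int k(y-z)\bar V(y)\dd y\le c,\quad z\in B(x,\rho).
\end{equation}

Now let $(r,z)\in Q(\rho)$, $\zeta:=\zeta_0\wedge(r+8\rho^2)$ and $S:=\int_r^\zeta\bar V(X_{r'})\dd r'$. By \eqref{low} and \eqref{k},
$$\E_{r,z}S\ge c^{-1}\rho^{2-d}\int\bar V(y)\dd y=\frac{\pi(Q(\rho))}{2cM\rho^d}.$$
Since $\bar V$ vanishes outside $B(x,\rho)$, the Markov property, \eqref{k} and \eqref{kato} give $\E_{r,z}S^2\le c_0\E_{r,z}S$ for a constant $c_0\ge1$. We have $(\zeta,X_\zeta)\in Q(A\rho)$ and $V\ge\bar V/c_0$. So \eqref{v1} and the inequality $\e^{-w}\le1-w+w^2/2$ for $w\ge0$ yield
$$v(r,z)\le M\,\E_{r,z}\e^{-S/c_0}\le M\Big(1-\frac{\E_{r,z}S}{2c_0}\Big)\le M-c^{-1}\rho^{-d}\pi(Q(\rho)).$$
This proves \eqref{decay}.

(c) Summation. The interval $[s+R^2,t]$ is covered by at most $c\,\ell(x)$ intervals of the form $[s+h,s+2h]$. By \eqref{one}, it contributes at most $c_\lambda\ell(x)$.

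For $r\in(s,s+R^2]$, \eqref{loc} gives
$$g^\lambda_{s,r}(x,y)\le c_\lambda\big(\sqrt{r-s}\vee|y-x|\big)^{-d}\e^{-|y-x|^2/(8\lambda R^2)}.$$
Let $\rho_j:=A^{-j}R$. Outside $Q(\rho_1)$ the right side is at most $c_\lambda g^{8\lambda}_{s-R^2,r}(x,y)$. So this region contributes at most $c_\lambda$, by \eqref{one} with $s'=s-R^2$ and $h=R^2$. On $Q(\rho_j)\setminus Q(\rho_{j+1})$ the right side is at most $c_\lambda\rho_j^{-d}$. By \eqref{decay}, these regions contribute at most
$$c_\lambda\sum_{j\ge1}\{M(\rho_{j-1})-M(\rho_j)\}\le c_\lambda.\qedhere$$
\end{proof}

For $(a,b)\in\A$ and $x\in O$, let
$$P_{s,t}\phi(x):=\E_{s,x}[\one_{\{t<\tau\}}\phi(X_t)],\qquad H_{s,t}(x):=\PP_{s,x}(\tau\le t),$$
where $\tau$ is the first exit time from $O$ after time $s$.

\begin{thm}\label{TL}
Let $(a^i,b^i)\in\A$ for $i=1,2$, and let $0\le s<t\le T$. Suppose that, for a number $\ve\in[0,2]$ and a measurable $\delta:[s,t]\to[0,2]$,
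$$\|a_r^1-a_r^2\|\le K\ve,\qquad|b_r^1-b_r^2|\le K\delta_r+\ve f(r,\cdot),\quad r\in[s,t].$$
Then the following estimates hold for $x\in O$, with constants independent of $O$.
\begin{enumerate}
\item[$(1)$] For measurable $\phi$ with $|\phi|\le1$,
\begin{equation}\label{P1}
|P^1_{s,t}\phi-P^2_{s,t}\phi|(x)\le c\big\{\omega(\ve)+\ve\ell(x)+\|\delta\|_{L^2}\big\}.
\end{equation}
\item[$(2)$] For $\phi\in BL$, $\eta\in(0,1]$ and $\Delta:=\omega(\ve)+\|\delta\|_\infty$,
\begin{equation}\label{P2}
|P^1_{s,t}\phi-P^2_{s,t}\phi|(x)\le c_\eta\Delta\big\{t-s+H^1_{s,t}(x)+\Delta\ell(x)\big\}+c\,\eta\ve\ell(x).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We pass through the pair $(a^3,b^3):=(a^1,b^2)$. Only the coefficients on $[s,t]$ matter, so Lemma \ref{L3} applies to the pairs $3$ and $2$.

(a) Change of noise. Let $|\phi|\le1$, and let $V\ge0$ be bounded. For $r\in[s,t]$ and $i=2,3$, put
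$$u^i(r,z):=\E^i_{r,z}\big[\e^{-\int_r^tV(X_{r'})\dd r'}\phi(X_t)\big],\qquad G^i\psi(r,z):=\E^i_{r,z}\int_r^t\psi(r',X_{r'})\dd r'.$$
Let $v^i$ be $u^i$ for $\phi=1$. Let $G_V$ be defined like $G^3$, with the factor $\e^{-\int_r^{r'}V(X)}$ inside the integral. The Markov property gives
$$u^i=\Gamma^i_{\cdot,t}\phi-G^i(Vu^i),\qquad G^3\psi=G_V\psi+G_V(VG^3\psi),\qquad G_VV=1-v^3.$$
By the first identity, $w:=u^3-u^2$ satisfies $w+G^3(Vw)=F$, where
$$F:=(\Gamma^3_{\cdot,t}-\Gamma^2_{\cdot,t})\phi-(G^3-G^2)(Vu^2).$$
By the second, $G^3(Vw)=G_V(VF)$. Hence $w=F-G_V(VF)$.

We have $|u^2|\le v^2$ and $G^2(Vv^2)=1-v^2$. So \eqref{K1} and Lemma \ref{L4} give
$$|F|\le|(\Gamma^3_{\cdot,t}-\Gamma^2_{\cdot,t})\phi|+c_\eta\omega(\ve)(1-v^2)+c\eta\ve\ell.$$
The first term is at most $c\,\omega(\ve)$ by \eqref{K1}. Also $G_V(V\ell)(s,x)\le\E^3_{s,x}\sup_r\ell(X_r)\le c\,\ell(x)$ by \eqref{M}. Therefore
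$$|w(s,x)|\le|(\Gamma^3_{s,t}-\Gamma^2_{s,t})\phi(x)|+c_\eta\omega(\ve)(2-v^2-v^3)(s,x)+c\eta\ve\ell(x).$$

Take $V=n\one_{U_k}$ with $U_k:=\{y:\operatorname{dist}(y,O^c)<1/k\}$. Since $U_k$ is open and the path $X_{[s,t]}$ is continuous, hence compact,
$$\lim_{k\to\infty}\lim_{n\to\infty}\e^{-n\int_s^t\one_{U_k}(X_r)\dd r}=\one_{\{t<\tau\}}.$$
This holds for every path and every open $O$. By dominated convergence,
\begin{equation}\label{32}
|P^3_{s,t}\phi-P^2_{s,t}\phi|\le|(\Gamma^3_{s,t}-\Gamma^2_{s,t})\phi|+c_\eta\omega(\ve)(H^2_{s,t}+H^3_{s,t})+c\eta\ve\ell.
\end{equation}

(b) Change of drift. By Girsanov's theorem, $\PP^3_{s,x}=\mathcal E_t\PP^1_{s,x}$ up to time $t$, where $\mathcal E$ is the stochastic exponential of a martingale $N$ with
$$\langle N\rangle_t\le c\int_s^t\{\delta_r^2+\ve^2f(r,X_r)^2\}\dd r.$$
By \eqref{M}, $\E^1\sup_r\mathcal E_r^4\le c$. Hence
$$\E^1(\mathcal E_t-1)^2=\E^1\int_s^t\mathcal E_r^2\,\dd\langle N\rangle_r\le c\big(\E^1\langle N\rangle_t^2\big)^{1/2}\le c\big(\|\delta\|_{L^2}^2+\ve^2\big).$$
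Together with \eqref{32} for $\eta=1$, this proves \eqref{P1}.

Let $\phi\in BL$. Since $\E^1\mathcal E_t=1$, and $\E^1|X_t-\theta_{s,t}(x)|^2\le c(t-s)$ by \eqref{G},
\begin{align*}
|P^3_{s,t}\phi-P^1_{s,t}\phi|(x)&=\big|\E^1\big[(\mathcal E_t-1)\{\one_{\{t<\tau\}}\phi(X_t)-\phi(\theta_{s,t}(x))\}\big]\big|\\
&\le c\big(\|\delta\|_\infty\sqrt{t-s}+\ve\big)\big\{t-s+H^1_{s,t}(x)\big\}^{1/2}.
\end{align*}
By \eqref{P1}, both $H^2_{s,t}$ and $H^3_{s,t}$ are at most $H^1_{s,t}+c\Delta\ell$. We combine these bounds with \eqref{32}, \eqref{K2} and $\sqrt h\le\eta+h/\eta$. This gives \eqref{P2}.
\end{proof}

\subsection{Well-posedness}

\begin{lem}\label{L5}
Let $\gamma\in\PO$. The curves $t\mapsto\gamma P_{0,t}$, $(a,b)\in\A$, are equicontinuous in $\|\cdot\|_{BL}$. For each $t$, their values form a relatively compact set in $\|\cdot\|_{var}$.
\end{lem}

\begin{proof}
Let $O_k:=\{x\in O:|x|\le k,\ \operatorname{dist}(x,\partial O)\ge1/k\}$. For each $x\in O$,
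$$\lim_{k\to\infty}\sup_{t\in(0,T]}\int_{O\setminus O_k}g^{\lambda_0}_{0,t}(x,y)\dd y=0.$$
Indeed, the Gaussian concentrates at $x$ for small $t$, and it is dominated by a fixed integrable function for $t$ away from zero. By \eqref{G} and dominated convergence,
$$e_k:=\sup_{t\le T,\,(a,b)\in\A}\gamma P_{0,t}(O\setminus O_k)\to0.$$
Applying the second bound in \eqref{M} to starting points in $O_k$, we get
\begin{equation}\label{eq}
\gamma P_{0,s}(H_{s,t})+\|\gamma P_{0,t}-\gamma P_{0,s}\|_{BL}\le3e_k+c_k\sqrt{t-s}.
\end{equation}
This proves equicontinuity.

For $0<s<t$, the total variation distance between $\gamma P_{0,t}$ and $\gamma P_{0,s}\Gamma_{s,t}$ equals $\gamma P_{0,s}(H_{s,t})$. By \eqref{eq}, it tends to zero uniformly as $s\uparrow t$. For fixed $s$, the densities of $\gamma P_{0,s}\Gamma_{s,t}$ are equicontinuous by Lemma \ref{L1}. They are dominated by the bounded integrable function $c\int g^{\lambda_0}_{0,t}(x,\cdot)\gamma(\dd x)$, so they are relatively compact in $L^1$. Hence the measures $\gamma P_{0,t}$ form a totally bounded set.
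\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Set $b_t(x,\mu):=b_t^{(1)}(x)$ for $x\notin O$. For a measurable curve $\mu:[0,T]\to\PO$, the pair $(a_t(\cdot,\mu_t),b_t(\cdot,\mu_t))$ belongs to $\A$. Let $P^\mu$ be its killed transition operator, and put $(\Phi\mu)_t:=\gamma P^\mu_{0,t}$.

Let $X$ be a weak solution of \eqref{E} with $O$-distributions $\mu_t$ and $\mu_0=\gamma$. Continuing it after $\tau$ by $\PP_{\tau,X_\tau}$ gives a solution of the martingale problem for this pair. So, by Lemma \ref{L1}, the law of $X$ is determined by $\mu$ and the law of $X_0$, and $\mu=\Phi\mu$. In particular, $\mu$ is continuous by Lemma \ref{L5}. Conversely, a fixed point of $\Phi$ yields a weak solution by stopping. This reduction is the one used in \cite{W}.

(a) Existence. Consider the convex set of $\|\cdot\|_{BL}$-continuous curves in $\PO$ that start at $\gamma$, with the norm
$$\sup_{t\le T}\|\mu_t\|_{BL}+\Big(\int_0^T\|\mu_t\|_{var}^2\dd t\Big)^{1/2}.$$
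By Lemma \ref{L5}, $\Phi$ maps this set into itself. It is continuous by \eqref{P1} and dominated convergence in $x$; this needs no moment of $\gamma$. By Lemma \ref{L5} and the Arzel\`a--Ascoli theorem, every sequence in its range has a subsequence that converges uniformly in $\|\cdot\|_{BL}$. By the compactness in Lemma \ref{L5}, this subsequence also converges in $\|\cdot\|_{var}$ at each time, hence in the above norm. Schauder's theorem gives a fixed point.

(b) A recursive inequality. Let $\mu,\nu$ be as in (2). Constants may now depend on $K_0$. By \eqref{M}, $\mu_t(\ell)\le c$. Put
$$\delta_0:=\|\mu_0-\nu_0\|_{var},\qquad D(t):=\sup_{s\le t}\|\mu_s-\nu_s\|_{BL},\qquad\Lambda(t):=t+\mu_0(O)-\mu_t(O).$$
Both $D$ and $\Lambda$ are continuous and non-decreasing, and $0\le\Lambda\le2$. By \eqref{P1},
$$\|\mu_t-\nu_t\|_{var}\le\delta_0+c\,\omega(D(t))+c\Big(\int_0^t\|\mu_r-\nu_r\|_{var}^2\dd r\Big)^{1/2}.$$
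So Gronwall's inequality gives
\begin{equation}\label{var}
\|\mu_t-\nu_t\|_{var}\le c\{\delta_0+\omega(D(t))\}.
\end{equation}

Let $k_0$ be a large integer, fixed below. Suppose that integers $k,N$ satisfy
\begin{equation}\label{kN}
\delta_0\le2^{-N},\qquad k_0\le k\le N/2,\qquad D(T)\ge2^{-k}.
\end{equation}
For $k\le j\le N$, let $t_j$ be the first time at which $D=2^{-j}$. Then $t_N<\dots<t_k$, and by \eqref{var},
\begin{equation}\label{tj}
\|\mu_{t_j}-\nu_{t_j}\|_{BL}=2^{-j},\qquad\sup_{r\le t_j}\|\mu_r-\nu_r\|_{var}\le cj2^{-j}.
\end{equation}
Let $P^{(j)}$ and $H^{(j)}$ correspond to the pair in $\A$ that uses $\mu$ on $[0,t_j]$ and $\nu$ afterwards. Fix $n$ with $k\le n\le N/2$. The Markov property gives
$$\mu_{t_n}-\nu_{t_n}=(\mu_{t_N}-\nu_{t_N})P^\nu_{t_N,t_n}+\sum_{j=n}^{N-1}\mu_{t_{j+1}}\big(P^{(j)}_{t_{j+1},t_n}-P^{(j+1)}_{t_{j+1},t_n}\big).$$
The first term has norm at most $cN2^{-N}\le cn4^{-n}$.

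The pairs $(j)$ and $(j+1)$ differ only on $(t_{j+1},t_j]$. So \eqref{P2} applies to them with $\ve=2^{-j}$ and $\Delta\le cj2^{-j}$. Comparing $P^{(j)}$ with $P^\mu$ on $[t_{j+1},t_n]$ by \eqref{P1} and \eqref{tj}, we also get
$$\mu_{t_{j+1}}\big(H^{(j)}_{t_{j+1},t_n}\big)\le\mu_{t_{j+1}}(O)-\mu_{t_n}(O)+cn2^{-n}.$$
Taking $\|\cdot\|_{BL}$ and summing over $j$, we arrive at
$$2^{-n}\le c\eta2^{-n}+c_\eta n^24^{-n}+c_\eta\sum_{j=n}^{N-1}j2^{-j}\{\Lambda(t_n)-\Lambda(t_{j+1})\}.$$
Choose first $\eta$ and then $k_0$ so that the first two terms on the right add up to at most $2^{-n-1}$ for all $n\ge k_0$. Put $\Lambda_i:=\Lambda(t_i)-\Lambda(t_{i+1})$. Since $\sum_{j\ge i}j2^{-j}\le4i2^{-i}$, we obtain
\begin{equation}\label{rec}
2^{-n}\le c\sum_{i=n}^{N-1}i2^{-i}\Lambda_i,\quad k\le n\le N/2.
\end{equation}

(c) Estimate \eqref{stab} and weak uniqueness. Multiply \eqref{rec} by $2^n/n$, use $i/n\le1+i-n$, and sum over $n$. Since $\sum_i\Lambda_i\le2$,
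$$\log\frac N{2k}\le\sum_{k\le n\le N/2}\frac1n\le c\sum_{i=k}^{N-1}\Lambda_i\sum_{l\ge0}(1+l)2^{-l}\le c.$$
Thus \eqref{kN} forces $N\le c_1k$ for a constant $c_1\ge2$. In other words, if $\delta_0\le2^{-N}$, then $D(T)<2^{-k}$ for every integer $k$ with $k_0\le k<N/c_1$. As $D\le2$, this yields $D(T)\le c\,\delta_0^{1/c_1}$. When $\delta_0=0$, every $N$ is admissible and $D(T)=0$. Now \eqref{var} gives \eqref{stab} with $\kappa=1/(2c_1)$. In particular, $\Phi$ has only one fixed point for $\gamma\in\PO^\ell$, which proves weak uniqueness.

(d) Strong well-posedness. Let $\mu$ be this fixed point. For each $k$, the drift $\one_{\{|x|\le k\}}b_t(x,\mu_t)$ belongs to $\Lpq$. An SDE with such a drift is strongly well-posed if its diffusion matrix is bounded, uniformly elliptic and uniformly continuous in $x$, and its noise satisfies the Sobolev condition in (3). This is \cite[Theorem 2.1]{R}; see also \cite[Theorem 1.1]{XXZZ}. By localization and the non-explosion in \eqref{M}, the killed SDE with the curve $\mu$ frozen has exactly one solution from $X_0$. It solves \eqref{E} because $\Phi\mu=\mu$. By (c), any solution of \eqref{E} from $X_0$ has $O$-distributions $\mu_t$, so it coincides with this one.

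(e) General $T$. The flow $\theta$ is uniformly bi-Lipschitz on $[0,T]$. So {\bf(A)} holds on every subinterval, with one constant depending only on $d,K,T,p,q$. Divide $[0,T]$ into intervals no longer than the corresponding $T_0$. By \eqref{M}, $\mu_t(\ell)$ stays bounded in terms of $K_0$. Applying (a)--(d) on these intervals in turn finishes the proof.
\end{proof}

\section{Sharpness}

\subsection{The logarithmic factor}

Write $\Pi(x)$ for the orthogonal projection onto the line spanned by $(-x_2,x_1,0,\dots,0)$.

\begin{prp}
Let $d=2$, $O=\{|x|>\ve\}$, $b^1=b^2=0$, $a^1=I$ and $a^2=I+(\ve\wedge|x|)\Pi$. These matrices are Lipschitz uniformly in $\ve\in(0,1)$. For $t>0$ and $|x|=\sqrt\ve$,
$$\liminf_{\ve\downarrow0}\frac{P^2_{0,t}1(x)-P^1_{0,t}1(x)}{\ve\log(1/\ve)}\ge\frac18.$$
So the rate $\omega(\ve)$ in \eqref{P1} is optimal.
\end{prp}

\begin{proof}
Up to time $\tau$, $|X|$ is a Bessel process of dimension $2$ under $\PP^1$ and of dimension $2+\ve$ under $\PP^2$. By Girsanov's theorem, the density of the second radial law with respect to the first is
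$$\Big(\frac{|X_{t\wedge\tau}|}{|x|}\Big)^{\ve/2}\exp\Big(-\frac{\ve^2}8\int_0^{t\wedge\tau}|X_r|^{-2}\dd r\Big).$$
On $\{\tau\le t\}$ this is at most $\ve^{\ve/4}$. Hence $H^1_{0,t}(x)-H^2_{0,t}(x)\ge(1-\ve^{\ve/4})H^1_{0,t}(x)$.

Fix $\rho>0$. Brownian motion from $x$ leaves $\{\ve<|y|<\rho\}$ through the inner circle with probability tending to $\frac12$, and the mean exit time is at most $\rho^2/2$. So $\liminf_{\ve\downarrow0}H^1_{0,t}(x)\ge\frac12-\frac{\rho^2}{2t}$. Let $\rho\downarrow0$.
\end{proof}

\subsection{Noise with an unbounded Lipschitz factor}

\begin{thm}\label{TC}
There are $T>0$, a connected open set $O\subset\R^3$ with $C^\infty$ boundary, and a coefficient $\sigma$ with the following properties. The matrix $\sigma$ is symmetric with $I\le\sigma\le2I$, and it is Lipschitz in $x$ uniformly in $(t,\mu)$. Moreover,
$$\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|\le F_t(x)\hW(\mu,\nu),\qquad\sup_{t\le T}\|F_t\|_{L^p(\R^3)}<\infty\ \text{ for all }p\in[1,\infty).$$
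Yet \eqref{E} with $b=0$ has two solutions with the same initial value and different $O$-distributions.
\end{thm}

These coefficients satisfy assumption {\bf(C)} of \cite{W}. The boundary is smooth, but not uniformly so.

\begin{proof}
(a) Two linear equations. Write $x=(y,z)\in\R^2\times\R$. For a large integer $n_0$ and $n\ge n_0$, let $r_n:=2^{-n^2}$ and $t_n:=4^{-n}$, and put $T:=t_{n_0}$. Choose a smooth $\varrho:\R\to(0,1)$ with $|\varrho'|\le1$ and $\varrho=r_n$ on $[4n-1,4n+1]$. Let
$$O:=\{|y|>\varrho(z)\},\qquad\phi(x):=\tfrac12\min\{1,(|y|-\varrho(z))^+\},\qquad\gamma:=\sum_{n\ge n_0}2^{-n}\delta_{x_n},$$
where $x_n:=(2^{-n},0,4n)$. The function $\phi$ vanishes on $\partial O$, and $|\phi(x)-\phi(x')|\le1\wedge|x-x'|$. So $|\mu(\phi)-\nu(\phi)|\le\hW(\mu,\nu)$.

Take smooth $\chi,\psi:\R\to[0,1]$, supported in $[\frac12,5]$ and $[-2,2]$ respectively, with $\chi=1$ on $[1,4]$ and $\psi=1$ on $[-1,1]$. Put $\beta_0:=0$ and
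$$\beta_t(x):=r_n\chi(|y|/r_n)\psi(z-4n),\quad t\in(t_{n+1},t_n].$$
The matrices $\sigma^i:=I+i\beta\Pi$, $i=0,1$, are uniformly Lipschitz in $x$. Let $X^i$ solve the killed SDE with noise $\sigma^i$, zero drift and a common initial value of $O$-distribution $\gamma$. Let $\mu_t^i$ be its $O$-distribution and $\tau^i$ its exit time. We claim that, with $c$ independent of $n$,
\begin{equation}\label{Dlow}
D(t):=\mu_t^1(\phi)-\mu_t^0(\phi)\ge c^{-1}n^{-4}4^{-n}r_n,\quad t\in[t_n,t_{n-1}],\ n>n_0.
\end{equation}

(b) Proof of \eqref{Dlow}. Before killing, the last coordinate of $X^i$ is a Brownian motion $Z$, and the distance $R^i$ to the axis solves
$$\dd R^i=\dd w+\frac{(1+i\beta)^2}{2R^i}\dd t,$$
where $w$ is a Brownian motion independent of $Z$. To estimate $D$ we may use the same $(w,Z)$ for $i=0,1$. Then $R^1\ge R^0$ and $\tau^1\ge\tau^0$, so
$$D(t)\ge2^{-n}\E_{x_n}\big[\one_{\{\tau^0\le t<\tau^1\}}\phi(X_t^1)\big].$$
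With probability at least $c^{-1}$, $Z$ stays in $[4n-1,4n+1]$ up to time $T$. We condition on such a path and write $r:=r_n$.

Let $S$ be the first time at which $R^0=2r$. Spitzer \cite{Sp} showed that the hitting time $S_\epsilon$ of $B(0,\epsilon)$ by planar Brownian motion started on the unit circle satisfies
$$\lim_{\epsilon\downarrow0}\log(1/\epsilon)\,\PP(S_\epsilon\le t)=\int_0^t\frac{\e^{-1/(2s)}}{2s}\dd s.$$
So, by scaling, $S\in(t_n/4,t_n/2]$ with probability at least $c^{-1}n^{-2}$.

Given this, with probability at least $c^{-1}$ the process $R^0$ next leaves $(r,3r)$ through $r$, at a time $\tau^0\in[S+r^2,S+2r^2]$. Then $\tau^0\le3t_n/4$. On $[S,\tau^0]$, the difference $\xi:=R^1-R^0$ satisfies
$$\xi'\ge\frac\beta{R^1}-\frac\xi{2r^2}\ge\frac14-\frac\xi{r^2}.$$
Indeed, if $\xi\le r$ then $R^1\in[r,4r]$ and $\beta=r$, while if $\xi>r$ then $\xi/(2r^2)\ge\frac14$. Hence $\xi(\tau^0)\ge r^2/8$.

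After $\tau^0$, the process $R^1$ dominates a two-dimensional Bessel process $\tilde R$ started at $r+r^2/8$. Let $l:=2^{-n-1}$. The process $\tilde R$ leaves $(r,l)$ through $l$ with probability
$$p_n=\frac{\log(1+r/8)}{\log(l/r)}\ge c^{-1}n^{-2}r.$$
Since $\tilde R_s^2-2s$ is a martingale, the mean exit time is at most $l^2p_n/2$. So with probability at least $p_n/2$ the exit is through $l$ and takes time at most $l^2=t_n/4$. Afterwards, with probability at least $c^{-1}$, $\tilde R$ stays above $l/2$ for a time $16l^2=t_{n-1}$.

On the intersection of these events, $\tau^0\le t<\tau^1$ and $\phi(X^1_t)\ge l/8$ for all $t\in[t_n,t_{n-1}]$. Multiplying the probabilities proves \eqref{Dlow}.

(c) The nonlinear equation. Put $\sigma_0:=I$, and for $t>0$ define
$$\sigma_t(x,\mu):=I+\min\Big\{1,\frac{|\mu(\phi)-\mu_t^0(\phi)|}{D(t)}\Big\}\beta_t(x)\Pi(x).$$
Then $\sigma_t(\cdot,\mu_t^i)=\sigma_t^i$. So both $X^0$ and $X^1$ solve \eqref{E}, while $\mu_t^0\ne\mu_t^1$ for $t>0$. The Lipschitz condition holds with $F_0:=0$ and $F_t:=\beta_t/D(t)$. By \eqref{Dlow} and $r_{n-1}\le4^nr_n$,
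$$F_t\le cn^416^n\one_{\{|y|\le5r_{n-1},\ |z-4(n-1)|\le2\}},\quad t\in(t_n,t_{n-1}].$$
Thus $\|F_t\|_{L^p}\le cn^416^n2^{-2(n-1)^2/p}$, which is bounded in $n$ for every finite $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} L. Campi, M. Fischer, \emph{$N$-player games and mean-field games with absorption}, Ann. Appl. Probab. 28 (2018), 2188--2242.

\bibitem{CHXZ} Z.-Q. Chen, E. Hu, L. Xie, X. Zhang, \emph{Heat kernels for non-symmetric diffusion operators with jumps}, J. Differential Equations 263 (2017), 6576--6634. Numbering as in arXiv:1611.05762.

\bibitem{HL} B. Hambly, S. Ledger, \emph{A stochastic McKean--Vlasov equation for absorbing diffusions on the half-line}, Ann. Appl. Probab. 27 (2017), 2698--2752.

\bibitem{J} P. Jettkant, \emph{Control of conditional processes and Fleming--Viot dynamics}, arXiv:2409.15195.

\bibitem{KKM} V. Konakov, A. Kozhina, S. Menozzi, \emph{Stability of densities for perturbed diffusions and Markov chains}, ESAIM Probab. Stat. 21 (2017), 88--112.

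\bibitem{Ma} V. G. Maz'ya, \emph{On the continuity at a boundary point of solutions of quasi-linear elliptic equations}, Vestnik Leningrad. Univ. 25 (1970), 42--55.

\bibitem{R} P. Ren, \emph{Singular McKean--Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality}, Stochastic Process. Appl. 156 (2023), 291--311.

\bibitem{Sp} F. Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958), 187--197.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{W} F.-Y. Wang, \emph{Killed distribution dependent SDE for nonlinear Dirichlet problem}, arXiv:2206.09115.

\bibitem{WZ} F.-Y. Wang, X.-Y. Zhao, \emph{Bismut formula and gradient estimates for Dirichlet semigroups with application to singular killed DDSDEs}, arXiv:2506.19429.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of stochastic differential equations}, Stochastic Process. Appl. 130 (2020), 5188--5211. Numbering as in arXiv:1908.01255.

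\bibitem{Z} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. 22 (1974), 129--149.

\end{thebibliography}
\end{document}
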